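\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{question}{Question}

\newcommand{\md}{\min\deg}
\newcommand{\Md}{\max\deg}
\newcommand{\mcf}{\min\operatorname{cf}}
\newcommand{\nb}{\nabla}

\title{\large\bf AN ELEMENTARY PROOF OF THE JONES POLYNOMIAL--GENUS\\
RELATION FOR ALMOST POSITIVE LINKS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a theorem of Stoimenow, the Jones polynomial of an almost positive link
$L$ with $n$ components begins with the term $(-1)^{n-1}t^{(1-\chi(L))/2}$.
We give a short proof from the Kauffman bracket, the Conway skein relation
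and Seifert's degree bound. It needs no Bennequin inequality, Murasugi sums,
matrix-tree theorem or sutured manifolds. The main step shows that an acyclic
directed graph of positive crossings forces a coefficient of the Conway
polynomial to be non-zero. This also reproves that the Alexander polynomial
detects the genus of a non-split almost positive link.
\end{abstract}

\section{Introduction}

An oriented link diagram is \emph{positive} if it has no negative crossing,
and \emph{almost positive} if it has just one. \emph{Positive links} are those
with a diagram of the first kind. \emph{Almost positive links} have a diagram
of the second kind, but none of the first. Write $n(L)$ for the number of
components of $L$, $\chi(L)$ for the largest Euler characteristic of a Seifert
surface, and $V_L$ for the Jones polynomial.

For a positive link, the lowest exponent of $V_L$ and its coefficient are
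\begin{equation}\label{main}
\md V_L=\frac{1-\chi(L)}{2}\,,\qquad \mcf V_L=(-1)^{n(L)-1}\,.
\end{equation}
This goes back to Fiedler \cite{Fi} for positive braids, and follows in
general from \cite{LT} and \cite{Cr}. Stoimenow \cite[Theorem 5]{St} proved
that \eqref{main} holds for almost positive links too.

Almost positive diagrams come in two types, according to whether the negative
crossing is the only one between its two Seifert circles (type I) or not
(type II). The distinction is due to Hirasawa \cite{Hi} and, as reported in
\cite{St}, to Taniyama. The names are from \cite{FLL}. For each type one has
to compute both $\md V_L$ and $\chi(L)$, and the second task is the harder one.

For type I, the proof in \cite{St} counts arborescences of even valence graphs
\cite{MS}, and passes from special to general diagrams by Murasugi sums. For
type II it uses Gabai's theorem \cite{Ga} and Bennequin's inequality
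\cite{Be}. Other routes to $\chi(L)$ were found later. Feller, Lewark and Lobb
\cite{FLL} constructed quasipositive surfaces for both types. Ito \cite{It}
settled type I by a Murasugi--Przytycki move \cite{MP} followed by Bennequin's
inequality. Ito and Stoimenow \cite{IS} studied the polynomials of a larger
class of links, with the help of the Scharlemann--Thompson theorem \cite{ST}.
Each of these routes relies on a substantial theorem of contact topology or
sutured manifold theory.

In this paper we prove \eqref{main} for all links with an almost positive
diagram, split or not, from textbook facts alone (Theorem \ref{thmain}). In
Section \ref{sJ}, one estimate on the bracket gives the lowest term of $V_L$
for both types. The second coefficient of the Jones polynomial of positive
links, which \cite{St} needs for type I, does not enter. In Section \ref{sG},
one skein induction (Lemma \ref{key}) gives the lower bound on the genus,
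again for both types.

Some of the ingredients are known. The alternating sum in the proof of
Proposition \ref{jones} occurs in \cite{St}. Part (a) of Lemma \ref{key} and
its skein induction are Cromwell's \cite{Cr}. Ito \cite{It} uses that
induction to find the degree of the Conway polynomial for type I, but takes
the genus as input. The type II surface in Lemma \ref{surf} is a variant of
the one in \cite{FLL}. What appears to be new is the criterion in part (b) of
Lemma \ref{key}, and the observation that every almost positive diagram
supplies an acyclic graph to which it can be applied.

\section{Preliminaries}

\subsubsection*{Link polynomials}

The facts quoted here can be found in \cite[Chapters 3, 6 and 8]{Li}. Put
$d=-A^2-A^{-2}$. A \emph{state} of a diagram $D$ chooses the $A$- or
$B$-splitting at each crossing. The Kauffman bracket $[D]$ is the sum over all
states of $A^{\#A-\#B}d^{\,k-1}$, where $k$ is the number of loops of the
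state. If $D$ has writhe $w$ and represents $L$, then \cite{Ka}
\begin{equation}\label{conv}
V_L(t)=(-A^3)^{-w}\,[D]\qquad\text{with } A=t^{-1/4}\,.
\end{equation}
By \emph{smoothing} we always mean the splitting that respects orientations.
It is the $A$-splitting at a positive crossing and the $B$-splitting at a
negative one.

The Conway polynomial $\nb$ is $1$ on the unknot, is $0$ on split links, and
satisfies
\begin{equation}\label{skein}
\nb(D_+)=\nb(D_-)+z\,\nb(D_0)\,.
\end{equation}
The symmetrized Alexander polynomial is $\Delta(t)=\nb(t^{1/2}-t^{-1/2})$.

\subsubsection*{Link diagrams}

Diagrams lie in $S^2$ and may be disconnected. We write $c$ and $s$ for the
numbers of crossings and Seifert circles of $D$. The \emph{Seifert graph} has
the circles as vertices and the crossings as edges. For any graph $G$, let
$\chi(G)$ be the number of vertices minus the number of edges, and let
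$b_1(G)$ be the first Betti number. An \emph{isthmus} is an edge that lies on
no cycle.

Draw a crossing with both strands pointing up. Smoothing it gives a
\emph{left} and a \emph{right} arc, which lie on its \emph{left} and
\emph{right} Seifert circles. The overpass runs from left to right at a
positive crossing, and from right to left at a negative one.

We use the Alexander numbering. To each region of the complement of the
Seifert circles assign the number of circles that have this region on their
right-hand side. The \emph{level} of a circle is the number of the region
adjacent to it on the right. Passing through a circle from left to right
raises the number by one. So at every crossing
\begin{equation}\label{level}
\text{level of the right circle}\;=\;\text{level of the left circle}+1\,.
\end{equation}
In particular, the Seifert graph is bipartite.

Now let $D$ be almost positive. We always denote its negative crossing by $p$,
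and the left and right circles of $p$ by $a$ and $b$. Any other crossing
joining $a$ and $b$ is called \emph{parallel} to $p$. By \eqref{level}, its
left circle is also $a$. Thus $D$ is of type II if it has such a crossing, and
of type I otherwise. Set
\[
N=\begin{cases}c-s+1&\text{for type I},\\ c-s-1&\text{for type II}.\end{cases}
\]
We will show that both $2\md V_L$ and $1-\chi(L)$ are equal to $N$.

\subsubsection*{Link surfaces}

Seifert surfaces are compact and oriented. They may be disconnected, but have
no closed components. Seifert's algorithm gives the \emph{canonical} surface
of $D$, of Euler characteristic $s-c$. Seifert's degree bound states that
\begin{equation}\label{seif}
\deg\nb(L)\le 1-\chi(L)\qquad\text{if }\nb(L)\ne0\,.
\end{equation}
(For a connected surface $F$, the Seifert matrix has size $1-\chi(F)$. If $L$
has a disconnected Seifert surface, then $\nb(L)=0$.)

For a split union we have
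\begin{equation}\label{split}
\chi(L_1\sqcup L_2)\le\chi(L_1)+\chi(L_2)\,.
\end{equation}
Indeed, a Seifert surface can be made disjoint from the splitting sphere by
surgeries along innermost circles of intersection. Each surgery adds $2$ to
the Euler characteristic and creates at most one closed component. Discarding
that component subtracts at most $2$.

\section{The lowest term of the Jones polynomial}\label{sJ}

\begin{prop}\label{jones}
If $D$ is an almost positive diagram of $L$, then
\[
V_L(t)=(-1)^N\,t^{N/2}+(\text{terms of higher degree})\,.
\]
\end{prop}

\begin{proof}
For a set $X$ of positive crossings, consider the state that smooths all
crossings outside $X$, including $p$, and takes the $B$-splitting on $X$. Let
$k(X)$ be its number of loops. Regard $X$ as a subgraph of the Seifert graph,
containing all vertices, and let $\rho(X)$ be the number of edges in a maximal
forest of $X$. Each loop of the state is made from Seifert circles in a single
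component of $X$.

Start with the Seifert circles and change the splittings on $X$ one at a time,
beginning with the forest. Each edge of the forest merges two loops, and each
later edge adds at most one loop. Hence
\begin{equation}\label{loops}
k(X)\le s+|X|-2\rho(X)\,.
\end{equation}

Call $X$ \emph{joining} if the two arcs at $p$ lie on the same loop. In that
case $X$ contains a path from $a$ to $b$. Changing the splitting at $p$ adds a
loop if $X$ is joining, and removes one otherwise. We have $A^{-1}+Ad=-A^3$
and $A^{-1}+Ad^{-1}=-A^{-3}d^{-1}$. So adding up the two splittings at $p$
gives $[D]=\sum_X T(X)$, where
\[
T(X)=\begin{cases}
-A^{\,c+2-2|X|}\,d^{\,k(X)-1}&\text{if $X$ is joining},\\
-A^{\,c-4-2|X|}\,d^{\,k(X)-2}&\text{otherwise}.
\end{cases}
\]
By \eqref{loops},
\begin{equation}\label{deg}
\Md_A T(X)\le\begin{cases}
c+2s-4\rho(X)&\text{if $X$ is joining},\\
c+2s-4\rho(X)-8&\text{otherwise}.
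\end{cases}
\end{equation}

\emph{Type I.} The Seifert graph is bipartite, so a path from $a$ to $b$
avoiding $p$ has length at least $3$. Thus every joining $X$ has
$\rho(X)\ge3$, and every $X\ne\varnothing$ has $\Md_AT(X)\le c+2s-12$. The
highest term of $[D]$ is therefore that of $T(\varnothing)=-A^{c-4}d^{s-2}$,
namely $(-1)^{s-1}A^{c+2s-8}$.

\emph{Type II.} By \eqref{deg} all degrees are at most $c+2s-4$, and only a
joining $X$ with $\rho(X)=1$ can reach this value. Such an $X$ is a non-empty
set of crossings parallel to $p$. Conversely, any such set cuts the annulus
between $a$ and $b$ into $|X|$ sectors, whose boundaries are the loops that
replace $a$ and $b$. Then $k(X)=s-2+|X|$, and $X$ is joining because $p$ lies
in one sector. The highest term of $T(X)$ is thus $(-1)^{s+|X|}A^{c+2s-4}$.
The sum of $(-1)^{|X|}$ over the non-empty subsets of a non-empty set is $-1$.
So the highest term of $[D]$ is $(-1)^{s-1}A^{c+2s-4}$.

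For both types the term found equals $(-1)^{s-1}A^{3(c-2)-2N}$. Now apply
\eqref{conv} with $w=c-2$, and note that $c+s-1\equiv N\pmod 2$.
\end{proof}

\section{The Conway polynomial and the genus}\label{sG}

\subsection{Acyclic graphs of crossings}

In this subsection $D$ is an arbitrary diagram.

\begin{defi}
Let $E$ be a set of positive crossings of $D$, and let $D_E$ be the result of
smoothing them. We call the link components of $D_E$ \emph{curves}. They may
cross themselves and each other. The directed graph $G(D,E)$ has the curves as
vertices and $E$ as its set of edges. The tail of an edge is the curve
containing its left arc, and the head is the curve containing its right arc.
The graph is \emph{acyclic} if it has no directed cycle, and in particular no
edge from a curve to itself.
\end{defi}

\begin{defi}
Fix a base point on $D$. The \emph{walk} starts there and goes once around its
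link component, following the orientation. A crossing is \emph{bad} if the
walk meets it for the first time along the underpass. The \emph{initial
segment} is the part of the walk before the first bad crossing, or the whole
walk if there is no bad crossing. We call the based diagram \emph{good} if
every negative crossing lies on the initial segment.
\end{defi}

A diagram with at most one negative crossing can always be made good. If there
is such a crossing, put the base point just before its overpass.

\begin{lemma}\label{key}
Let $D$ be a good based diagram.
\begin{enumerate}
\item[(a)] No coefficient of $\nb(D)$ is negative.
\item[(b)] If $E$ is a set of positive crossings and $G=G(D,E)$ is connected
and acyclic, then the coefficient of $z^{b_1(G)}$ in $\nb(D)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of crossings that do not lie on the initial
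segment. In (b) we may assume that $G$ has no isthmus. For dropping an isthmus
$e$ from $E$ merges the two curves at its ends, and so contracts $e$ in $G$.
This keeps $G$ connected and acyclic, and changes neither $b_1(G)$ nor $D$.

\emph{Suppose there is a bad crossing}, and let $r$ be the first one. It does
not lie on the initial segment, so it is positive. Switching and smoothing $r$
gives diagrams $D_-$ and $D_0$ with
\[
\nb(D)=\nb(D_-)+z\,\nb(D_0)\,.
\]
Their initial segments contain that of $D$, and that of $D_-$ also passes over
$r$. Hence both are good, and the induction hypothesis applies to them. This
proves (a), and shows that for (b) it is enough to find the required term in
one of the two summands. If $r\notin E$, use $G(D_-,E)=G$. If $r\in E$, use
$G(D_0,E\setminus\{r\})$, which is $G$ with the edge $r$ deleted. That graph is
acyclic, it is connected because $r$ is not an isthmus, and its Betti number
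is $b_1(G)-1$.

\emph{Suppose there is no bad crossing.} The component with the base point is
then descending, hence unknotted, and it lies above all other components. So
$\nb(D)$ is $1$ if $D$ is a knot diagram and $0$ otherwise, which proves (a).
For (b) we show that $E$ is empty. Then the connected graph $G$ is a single
vertex, $D$ is a knot diagram, and $\nb(D)=1=z^{b_1(G)}$.

Assume $E\ne\varnothing$. The walk runs along the curves and changes curve at
each crossing of $E$ that it meets. It moves from tail to head along an
overpass, and from head to tail along an underpass. Since $G$ is acyclic, the
walk visits some curve $x$ from which no edge is directed to a visited curve.
Since $G$ is connected, $x$ is incident to an edge, so the walk leaves $x$ at
some moment. Let it first do so at the crossing $e$.

By the choice of $x$, this curve is the head of $e$, so the walk leaves along
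the underpass. As $e$ is not bad, the walk has passed over $e$ earlier,
entering $x$. Between these two moments it stayed on $x$. It has therefore
gone all the way around $x$ without meeting another crossing of $E$. Thus $e$
is the only edge at $x$, and is an isthmus. This is a contradiction.
\end{proof}

\subsection{Almost positive links}

Let $D$ again be an almost positive diagram of $L$. Follow the oriented circle
$a$ from $p$, and let $q$ be the next crossing that joins $a$ and $b$. For
type I this takes a full turn, and $q=p$. Put
\[
E=\{\text{crossings of $D$ other than $p$ and $q$}\}\,,\qquad G=G(D,E)\,.
\]

\begin{lemma}\label{surf}
The graph $G$ is acyclic, $\chi(G)=1-N$, and $L$ has a Seifert surface of
Euler characteristic $\chi(G)$.
\end{lemma}

\begin{proof}
The Seifert circles other than $a$ and $b$ are curves of $D_E$. We call them
\emph{ordinary}. For type I there is one more curve $u$, formed by $a$ and
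$b$. So $\chi(G)=(s-1)-(c-1)=1-N$.

For type II there are two more curves, both simple. The curve $u$ follows $a$
from $p$ to $q$, and then $b$ from $q$ to $p$. The curve $\ell$ consists of
the remaining arcs of $a$ and $b$. So $\chi(G)=s-(c-2)=1-N$. The overpass runs
from $b$ to $a$ at $p$ and from $a$ to $b$ at $q$. Hence $u$ lies over $\ell$
at both crossings.

The crossings joining $a$ and $b$ form disjoint arcs across an annulus, whose
two boundary circles are oriented in parallel. They therefore occur in the
same cyclic order on $a$ and on $b$. By the choice of $q$, those that belong
to $E$ lie between $q$ and $p$ on both circles. Each of them is thus an edge
from $\ell$ to $u$.

Shift the levels so that $a$ has level $0$ and $b$ has level $1$. Give $u$ the
level $\frac23$ and $\ell$, if present, the level $\frac13$. Then every edge
of $G$ raises the level. This is clear for the edges from $\ell$ to $u$, and
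is \eqref{level} for edges between ordinary curves. Any other edge joins $a$
or $b$ to an ordinary curve. By \eqref{level}, that curve has level $-1$ or
$0$ if it is the tail, and level $1$ or $2$ if it is the head. Hence $G$ is
acyclic.

For type I the canonical surface has the required Euler characteristic. For
type II, view the projection sphere as dividing $S^3$ into an upper and a
lower ball. The curves other than $\ell$ are simple and pairwise disjoint, so
they bound disjoint discs in the upper ball. Let $\ell$ bound a disc in the
lower ball, and take all discs perpendicular to the sphere along their
boundaries. Lifting $u$ slightly near $p$ and $q$ makes the $s$ discs
disjoint. Now restore each crossing of $E$ by a small half-twisted band
between its two arcs. Such a band meets the discs only along its ends, and it
is compatible with their orientations. The result is a Seifert surface of $L$
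with $s$ discs and $c-2$ bands.
\end{proof}

\begin{prop}\label{genus}
If $D$ is an almost positive diagram of $L$, then $1-\chi(L)=N$. If $L$ is
non-split, then also $\deg\nb(L)=N$.
\end{prop}

\begin{proof}
Let $G_1,\dots,G_m$ be the connected components of $G$. The curves and
crossings of $G_i$ make up a diagram $D_i$ of a sublink $L_i$. Different $D_i$
are disjoint, unless $u$ and $\ell$ belong to different components. In that
case the diagram containing $u$ passes over the one containing $\ell$ at $p$
and $q$, and there are no other intersections. In either case the $L_i$ can be
placed at different heights, so $L$ is their split union.

Each $D_i$ has at most one negative crossing, so it is good for a suitable
base point. The graph it forms with its crossings from $E$ is $G_i$, which is
connected and acyclic. Lemma \ref{key} and \eqref{seif} give
\begin{equation}\label{chain}
1-\chi(G_i)=b_1(G_i)\le\deg\nb(L_i)\le1-\chi(L_i)\,.
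\end{equation}
With \eqref{split} we obtain
$\chi(L)\le\sum_i\chi(L_i)\le\sum_i\chi(G_i)=\chi(G)$. Lemma \ref{surf} gives
the opposite inequality, so $\chi(L)=\chi(G)=1-N$. If $L$ is non-split, then
$m=1$, and both ends of \eqref{chain} equal $N$.
\end{proof}

Stoimenow's theorem now follows.

\begin{theorem}\label{thmain}
If $L$ has an almost positive diagram, in particular if $L$ is an almost
positive link, then
\[
\md V_L=\frac{1-\chi(L)}{2}\qquad\text{and}\qquad\mcf V_L=(-1)^{n(L)-1}\,.
\]
\end{theorem}

\begin{proof}
Combine Propositions \ref{jones} and \ref{genus}. For the sign, an oriented
surface with $n(L)$ boundary circles has Euler characteristic congruent to
$n(L)$ modulo $2$. Hence $N\equiv n(L)-1\pmod 2$.
\end{proof}

The positive case is included, since one can add a negative kink to a positive
diagram. We also recover the following statements of \cite{St} on the
Alexander polynomial.

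\begin{corr}
Let $D$ be a connected almost positive diagram of $L$.
\begin{enumerate}
\item[(a)] If $L$ is non-split, then $2\Md\Delta_L=1-\chi(L)=2\md V_L$.
\item[(b)] The canonical surface of $D$ has maximal Euler characteristic if
and only if $D$ is of type I. This is the case if and only if $\Delta_L\ne0$
and $2\Md\Delta_L=c-s+1$.
\end{enumerate}
\end{corr}

\begin{proof}
Since $2\Md\Delta=\deg\nb$, part (a) and the first equivalence in (b) are
contained in Propositions \ref{jones} and \ref{genus}. For type I, the graph
$G$ is the Seifert graph with $p$ contracted. It is connected, so
\eqref{chain} gives $\deg\nb=c-s+1$. For type II, either $\nb=0$ or
$\deg\nb\le c-s-1$, by \eqref{seif}.
\end{proof}

\section{Examples and a question}

\begin{exam}
Take the $(3,3,-1)$-pretzel diagram with six positive crossings. Its Seifert
graph consists of $p$ and two paths of length $3$ from $a$ to $b$. So it is of
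type I, with $c=7$, $s=6$ and $N=2$. The graph $G$ consists of two triangles
sharing the vertex $u$, each directed as $u\to y\leftarrow x\to u$. The knot
is the positive trefoil, with $\nb=1+z^2$ and $V=t+t^3-t^4$.
\end{exam}

\begin{exam}
The closure of the $2$-braid $\sigma_1^{-1}\sigma_1^{k}$, with $k\ge1$, is of
type II. Here $G$ consists of $k-1$ edges from $\ell$ to $u$, and $N=k-2$. For
$k=1$ the diagram is connected but $G$ is not. The link is the $2$-component
unlink, with $\chi=2$ and $V=-t^{-1/2}-t^{1/2}$, as Theorem \ref{thmain}
predicts.

The case $k=2$ shows that Lemma \ref{key} needs acyclicity. If both positive
crossings are put into $E$, the graph has one vertex and two edges. Its Betti
number is $2$, while $\nb=1$.
\end{exam}

Theorem \ref{thmain} does not extend to diagrams with two negative crossings,
since the figure-eight knot has genus $1$ and $\md V=-2$. Lemma \ref{key},
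however, allows any number of negative crossings on the initial segment. It
therefore applies to the successively almost positive diagrams of \cite{It}
and to their generalization in \cite{IS}.

\begin{question}
Which of these diagrams have a set $E$ such that $G(D,E)$ is connected and
acyclic, and the link has a Seifert surface of Euler characteristic
$\chi(G(D,E))$?
\end{question}

For any such diagram, Lemma \ref{key} and \eqref{seif} determine the genus.

{\small
\begin{thebibliography}{FLL}

\bibitem[Be]{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[Cr]{Cr} P.~R.~Cromwell, \emph{Homogeneous links}, J. London Math.
Soc. (2) \textbf{39} (1989), 535--552.

\bibitem[FLL]{FLL} P.~Feller, L.~Lewark and A.~Lobb, \emph{Almost positive
links are strongly quasipositive}, Math. Ann. \textbf{385} (2023), 481--510.

\bibitem[Fi]{Fi} T.~Fiedler, \emph{On the degree of the Jones polynomial},
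Topology \textbf{30} (1991), 1--8.

\bibitem[Ga]{Ga} D.~Gabai, \emph{The Murasugi sum is a natural geometric
operation}, Contemp. Math. \textbf{20} (1983), 131--143.

\bibitem[Hi]{Hi} M.~Hirasawa, \emph{Triviality and splittability of special
almost alternating links via canonical Seifert surfaces}, Topology Appl.
\textbf{102} (2000), 89--100.

\bibitem[It]{It} T.~Ito, \emph{Successively almost positive links},
arXiv:2111.14361.

\bibitem[IS]{IS} T.~Ito and A.~Stoimenow, \emph{Invariants of weakly
successively almost positive links}, arXiv:2208.10728.

\bibitem[Ka]{Ka} L.~H.~Kauffman, \emph{State models and the Jones polynomial},
Topology \textbf{26} (1987), 395--407.

\bibitem[Li]{Li} W.~B.~R.~Lickorish, \emph{An Introduction to Knot Theory},
Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[LT]{LT} W.~B.~R.~Lickorish and M.~B.~Thistlethwaite, \emph{Some links
with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv.
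\textbf{63} (1988), 527--539.

\bibitem[MP]{MP} K.~Murasugi and J.~H.~Przytycki, \emph{An index of a graph
with applications to knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993),
no.~508.

\bibitem[MS]{MS} K.~Murasugi and A.~Stoimenow, \emph{The Alexander polynomial
of planar even valence graphs}, Adv. in Appl. Math. \textbf{31} (2003),
440--462.

\bibitem[ST]{ST} M.~Scharlemann and A.~Thompson, \emph{Link genus and the
Conway moves}, Comment. Math. Helv. \textbf{64} (1989), 527--535.

\bibitem[St]{St} A.~Stoimenow, \emph{On polynomials and surfaces of variously
positive links}, J. Eur. Math. Soc. \textbf{7} (2005), 477--509;
arXiv:math/0202226.

\end{thebibliography}
}

\end{document}
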